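\documentclass[oneside,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{A short proof of the list-colorability of boxes in $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alon, Brice\~no, Chandgotia, Magazinov and Spinka proved that, for $n\ge d+2$, the box $[n]^d$ can be properly colored from any lists in which a vertex with $t$ interior coordinates has $t+2$ colors. We give a short, self-contained proof which works for all $n\ge d$. It rests on one explicit orientation of the box: a line in direction $k$ is directed away from its unique vertex with coordinate sum $k$ modulo $n$. From this we recover their results that $\Z^d$ has no frozen $q$-colorings, and that its $q$-colorings have the finite extension property, exactly when $q\ge d+2$.
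\end{abstract}

\maketitle

\section{Introduction}
\label{section1}

A coloring of the vertices of a graph is \emph{proper} if no edge has both endpoints of the same color. For $q\ge2$, by a \emph{$q$-coloring} we mean a proper coloring with colors in $\{0,\dots,q-1\}$. Given a function $L$ from the vertices to $\N$, the graph is \emph{$L$-list-colorable} if, whenever each vertex $v$ is handed a list $S_v$ of at least $L(v)$ colors, some proper coloring gives every vertex a color from its own list.

Our graphs are the nearest-neighbor lattice $\Z^d$, $d\ge1$, and its induced subgraphs $[n]^d$, where $[n]:=\{1,\dots,n\}$. For $v=(v_1,\dots,v_d)\in[n]^d$, set
\[ L_n^d(v):=2+\big|\{k\in[d]~:~1<v_k<n\}\big| . \]
These list sizes arise when one tries to fill in a box with $d+2$ colors after its surroundings have been colored. The main purpose of this note is to give a simple proof of the following.

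\begin{thm}\label{thm:list}
If $n\ge d$, then $[n]^d$ is $L_n^d$-list-colorable.
\end{thm}

For $n\ge d+2$, this is a theorem of Alon, Brice\~no, Chandgotia, Magazinov and Spinka~\cite[Theorem~1.2]{ABCMS}. They reduce it, through a theorem of Alon and Tarsi~\cite{AT}, to finding an orientation of the box with small out-degrees. The orientation comes from Hall's theorem, and most of the work goes into checking Hall's condition for every induced subgraph, one level set of $L_n^d$ at a time. We simply write an orientation down. Hall's theorem, the level sets and the estimates on subgraphs then all disappear. The step from an orientation to a coloring is a short induction, which we include, so that the proof relies on no outside result.

The same orientation also gives the non-existence half of the other theorem stated in the introduction of~\cite{ABCMS}. Call a $q$-coloring of $\Z^d$ \emph{frozen} if no other $q$-coloring agrees with it outside a finite set.

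\begin{thm}[{\cite[Theorem~1.1]{ABCMS}}]\label{thm:frozen}
Let $q\ge2$. The lattice $\Z^d$ has a frozen $q$-coloring if $q\le d+1$, and has none if $q\ge d+2$.
\end{thm}

\medskip
Section~\ref{section2} contains the whole proof of Theorem~\ref{thm:list}, followed by an account of related earlier work. Theorem~\ref{thm:frozen} is proved in Section~\ref{section3}, and the consequences for mixing are drawn in Section~\ref{section4}. Section~\ref{section5} discusses the condition $n\ge d$.

\medskip
As for notation, we write $\sigma(v):=v_1+\dots+v_d$ for $v\in\Z^d$, and $e_1,\dots,e_d$ for the standard basis. In an oriented graph, $u$ is an \emph{out-neighbor} of $v$ if there is an edge directed from $v$ to $u$, and $d^+(v)$ is the number of out-neighbors of $v$. The symbol $\one[P]$ equals $1$ if $P$ holds and $0$ otherwise.

\section{List-colorability}
\label{section2}

Here we prove Theorem~\ref{thm:list}. We start with a known lemma, a special case of~\cite[Theorem~1.1]{AT}.

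\begin{lemma}\label{lem:orient}
Let $D$ be an orientation of a finite bipartite graph, with lists satisfying $|S_v|>d^+(v)$ for every vertex $v$. Then $D$ can be properly colored from these lists.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the empty graph being trivial. Pick a color $c$ which appears in some list, and let $H$ be the set of vertices whose lists contain $c$. There is a non-empty independent set $I\subset H$ such that
\begin{equation}\label{eq:semi}
\text{every vertex of $H$ with a neighbor in $I$ has an out-neighbor in $I$.}
\end{equation}
Indeed, if some $v\in H$ has no out-neighbor in $H$, take $I=\{v\}$. Otherwise, $H$ meets both sides of the bipartition. Take $I$ to be its part on one side; each vertex of $H\setminus I$ has an out-neighbor in $H$, and this out-neighbor must lie in $I$.

Give the color $c$ to $I$, erase $c$ from the lists of the neighbors of $I$, and delete $I$. By~\eqref{eq:semi}, a vertex which loses a color also loses an out-neighbor. Hence the hypothesis still holds, and induction colors the remaining vertices.
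\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
A \emph{line in direction $k$} is a path on $n$ vertices in $[n]^d$ obtained by fixing all coordinates except the $k$th. Every edge lies on exactly one line. Along a line in direction $k$, the sum $\sigma$ takes $n$ consecutive values, so exactly one of its vertices satisfies
\[ \sigma(v)\equiv k \pmod n . \]
Call this vertex the \emph{root} of the line, and direct the edges of each line away from its root:
\[ \circ\longleftarrow\circ\longleftarrow\bullet\longrightarrow\circ\longrightarrow\circ\longrightarrow\circ \]
On its line in direction $k$, a vertex $v$ has $\one[1<v_k<n]$ out-neighbors if it is not the root, and at most one more than that if it is. Summing over $k$,
\begin{equation}\label{eq:out}
d^+(v)\le L_n^d(v)-2+\big|\{k\in[d]~:~\sigma(v)\equiv k \ (\mathrm{mod}\ n)\}\big| .
\end{equation}
Since $n\ge d$, the numbers $1,\dots,d$ are distinct modulo $n$, so the last term is at most~$1$. Thus $d^+(v)<L_n^d(v)$ for all $v$. The box is bipartite, and Lemma~\ref{lem:orient} finishes the proof.
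\end{proof}

Let us say where the ingredients come from. The proof of Lemma~\ref{lem:orient} is a variant of the kernel argument of Bondy, Boppana and Siegel (see~\cite[Remark~2.4]{AT}). In place of a kernel, it uses a set satisfying~\eqref{eq:semi}, which is a semikernel of $H$ in the sense of Neumann-Lara~\cite{NL}. The rule for the roots is borrowed from the classical hat-guessing strategy in which player $k$ bets that the hats add up to $k$ modulo $n$; see~\cite{BHKL} for such games, and~\cite{HL} for the same rule applied to the lines of a cube.

Apart from~\cite{ABCMS}, the closest work we know is that of Gordeev and Petrov~\cite[Section~4.1]{GP} on products of cycles. They show that $[n_1]\times\dots\times[n_d]$ has an orientation with all out-degrees in $\{d-1,d\}$ if and only if $\sum_k 1/n_k\le1$. For $n\ge2$, a vertex $v\in[n]^d$ has degree $d+L_n^d(v)-2$, so reversing such an orientation gives $d^+(v)<L_n^d(v)$. The range $n\ge d$ can therefore also be deduced from their result, although they do not state this. Their proof, like the one in~\cite{ABCMS}, verifies an inequality for every set of vertices and then invokes an existence theorem, in their case that of Frank and Gy\'arf\'as. What we add is the explicit orientation, which makes both of those steps unnecessary.

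\smallskip
As in~\cite[Proposition~4.1]{ABCMS}, the theorem allows one to fill in boxes.

\begin{cor}\label{cor:fill}
Let $q\ge d+2$ and $n\ge\max\{d,2\}$. If $C\subset\Z^d$ is disjoint from $[n]^d$, then every $q$-coloring $x$ of $C$ extends to a $q$-coloring of $C\cup[n]^d$.
\end{cor}

\begin{proof}
For $v\in[n]^d$, let $S_v$ consist of the colors which $x$ does not use on neighbors of $v$. As $n\ge2$, the vertex $v$ has one neighbor outside the box for each $k$ with $v_k\in\{1,n\}$, that is, $d+2-L_n^d(v)$ in all. Hence $|S_v|\ge L_n^d(v)$, and Theorem~\ref{thm:list} applies.
\end{proof}

\section{Frozen $q$-colorings}
\label{section3}

We now turn to Theorem~\ref{thm:frozen}. The construction for $q\le d+1$ is that of~\cite[Proposition~2.1]{ABCMS}, written so as to cover all such $q$ at once. For $q\ge d+2$, we use the fact that a vertex which is the root of no line has a color to spare.

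\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Suppose that $q\le d+1$. The numbers $a_k:=\min\{k,q-1\}$, $k\in[d]$, take exactly the values $1,\dots,q-1$. Therefore
\[ x_v:=\sum_{k=1}^d a_kv_k \bmod q \]
is a $q$-coloring in which $v+e_1,\dots,v+e_d$ carry all the colors other than $x_v$. If a $q$-coloring $y$ differed from $x$ on a non-empty finite set, we could choose $v$ in this set with $\sigma(v)$ maximal. Then $y$ would agree with $x$ at every $v+e_k$, forcing $y_v=x_v$, a contradiction. So $x$ is frozen.

Suppose now that $q\ge d+2$, and let $x$ be any $q$-coloring of $\Z^d$. Take $n=d+1$, orient $[n]^d$ as in Section~\ref{section2}, and let $S_v$ be the lists from the proof of Corollary~\ref{cor:fill} for the restriction of $x$ to $\Z^d\setminus[n]^d$. The vertex $w=(2,1,\dots,1)$ has $\sigma(w)\equiv0\pmod n$, so~\eqref{eq:out} gives $d^+(w)\le L_n^d(w)-2$. We may thus erase $x_w$ from $S_w$ and still apply Lemma~\ref{lem:orient}. The result is a $q$-coloring of $\Z^d$ which agrees with $x$ outside $[n]^d$ but not at $w$. So $x$ is not frozen.
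\end{proof}

\section{Mixing properties}
\label{section4}

For completeness, we derive the part of the classification in~\cite[Theorem~4.4]{ABCMS} which depends on the two theorems above, following the arguments given there. Let $X_q^d$ denote the set of $q$-colorings of $\Z^d$, and let $B_r:=\{-r,\dots,r\}^d$. Two properties are involved:
\begin{enumerate}
\item $X_q^d$ is \emph{strongly irreducible (SI)} if there is a $g$ such that, for any $x,y\in X_q^d$ and any $U,V\subset\Z^d$ at $\ell_1$-distance at least $g$, some $z\in X_q^d$ equals $x$ on $U$ and $y$ on $V$.
\item $X_q^d$ has the \emph{finite extension property (FEP) with distance $r$} if, for every $U\subset\Z^d$, each $q$-coloring of $U$ which extends to $U+B_r$ also extends to $\Z^d$.
\end{enumerate}
The second implies the first with $g=2dr+2$, since $U+B_r$ and $V+B_r$ are then disjoint and no edge joins them.

\begin{cor}\label{cor:mixing}
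If $q\ge d+2$, then $X_q^d$ has FEP with distance $\max\{d-1,1\}$. If $2\le q\le d+1$, then $X_q^d$ is not SI.
\end{cor}

\begin{proof}
Let $q\ge d+2$ and $n=\max\{d,2\}$, and tile $\Z^d$ by translates of $[n]^d$. The tiles which meet $U$ lie in $U+B_{n-1}$. Given a $q$-coloring of $U+B_{n-1}$, keep it on these tiles only, and color the other tiles one after another by Corollary~\ref{cor:fill}. This yields a $q$-coloring of $\Z^d$ with the prescribed values on $U$.

For $q\le d+1$, let $x$ be frozen and let $y:=x+1\bmod q$. For any $g\ge1$, no $q$-coloring equals $x$ on $\{v:|v|_1\ge g\}$ and $y$ at the origin.
\end{proof}

The rest of that classification, which concerns topological mixing and topological strong spatial mixing, uses neither theorem, and we have nothing to add to it.

\section{Discussion}
\label{section5}

In~\cite[Section~5.4]{ABCMS} it is asked how small $n\ge2$ can be if $[n]^d$ is to be $L_n^d$-list-colorable, and it is shown that $n=2$ fails for $d=3$. By Theorem~\ref{thm:list}, the answer for $d=3$ is exactly $3$.

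In every dimension, $n\ge d$ is the full range in which Lemma~\ref{lem:orient} can be applied to the box with these list sizes. Indeed, for $n\ge2$ the out-degrees of any orientation add up to the number of edges, $d(n-1)n^{d-1}$, while
\[ \sum_{v\in[n]^d}\big(L_n^d(v)-1\big)=n^d+d(n-2)n^{d-1}=d(n-1)n^{d-1}+(n-d)n^{d-1} . \]
So for $2\le n<d$, no orientation has $d^+(v)<L_n^d(v)$ at all vertices (an equivalent count appears in~\cite{GP}). This does not rule out list-colorability for other reasons.

\begin{question}
Are there $d$ and $n$ with $2\le n<d$ for which $[n]^d$ is $L_n^d$-list-colorable? Can one take $n=o(d)$ as $d\to\infty$?
\end{question}

\end{document}
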